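\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\nvol}{\widehat{\mathrm{vol}}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\ord}{\mathrm{ord}}
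\newcommand{\wt}{\mathrm{wt}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eN}{\mathrm{e}_{\mathrm{N}}}
\newcommand{\Iso}{\mathrm{Iso}}

\begin{document}

\title[Local volumes and Weil indices]{A Miyaoka type inequality for local volumes and unboundedness of Weil indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $n$-dimensional $\epsilon$-lc projective variety, and let $L$ be an ample Cartier divisor with $L-K_X$ nef. We show that the sum of $\nvol(x,X)^{-1/(n-1)}$ over the isolated singular points of $X$ is at most $C(n,\epsilon)\,L^n$, and that the exponent is optimal. This follows from a lower bound for the local volume in terms of the multiplicity of the Nash ideal. We also show that K-semistable Fano varieties of any fixed dimension $n\ge 2$ have unbounded Weil index, which answers a question of Han, Liu and Qi.
\end{abstract}

\maketitle
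\tableofcontents

\section{Introduction}

The local volume $\nvol(x,X)$ of a klt singularity, defined by C.~Li \cite{Li18}, measures how far the singularity is from a smooth point. Han, Y.~Liu and Qi \cite{HLQ23} proposed that a positive lower bound for this number is a form of boundedness, and that local volumes satisfy the ACC. These predictions have since been confirmed by Xu--Zhuang \cite{XZ24} and by Han--J.~Liu--Qi \cite{HLQ24}. To apply these theorems to a projective variety, one has to bound its local volumes from below, as is done for the general type minimal model program in \cite{HQZ25}.

This paper is about singularities of small local volume. In the first part we determine how much of the degree of a projective variety such a singularity uses up, when it is isolated. In the second part we answer a question from \cite{HLQ23} on K-semistable cones.

The central open problems of the subject are the ACC for minimal log discrepancies and the termination of flips; see \cite{Lan26} for their present state. This paper falls short of them. It proves no new case of either, and its results are more modest than the boundedness theorems above.

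\subsection{Local volumes and degrees}

Miyaoka \cite{Miy84} bounded the quotient singularities of a surface by its Chern numbers. For a canonical model $X$ of dimension $2$, his inequality together with Noether's gives
$\sum_x|G_x|\le C\cdot K_X^2$,
where $x$ runs over the singular points and $G_x$ is the local fundamental group. Since $\nvol(x,X)=4/|G_x|$, this is a statement about local volumes, and in this form it extends to all dimensions. Write $\Iso(X)$ for the set of isolated points of the singular locus of $X$. We allow $X$ to have other singularities.

\begin{theorem}\label{thm:miyaoka}
Let $n\ge2$ be an integer and $\epsilon$ a positive real number. There is a constant $C=C(n,\epsilon)$ with the following property.

Let $X$ be an $\epsilon$-lc projective variety of dimension $n$, and $L$ an ample Cartier divisor such that $L-K_X$ is nef. Then
\[
\sum_{x\in\Iso(X)}\nvol(x,X)^{-\frac1{n-1}}\le C\cdot L^n .
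\]
\end{theorem}

The theorem applies to Fano and Calabi--Yau varieties with any ample line bundle, and to canonical models with $L$ a Cartier multiple of $K_X$. The exponent $\frac1{n-1}$ cannot be increased, even for Gorenstein canonical models with one singular point (Example \ref{ex:sharp}). For a fixed value of $L^n$, some bound follows from boundedness of polarized varieties and constructibility of local volumes. The content of the theorem is that the bound is linear.

The next statement is a quantitative form, at isolated singular points, of the boundedness of Cartier indices in \cite[Theorem 1.10]{HLQ23}.

\begin{corollary}\label{cor:pi1}
In Theorem \ref{thm:miyaoka}, let $G_x$ be the fundamental group of the link of $x\in \Iso(X)$. Then
\[
\sum_{x\in\Iso(X)}|G_x|^{\frac1{n-1}}\le C'(n,\epsilon)\cdot L^n.
\]
The same holds with $|G_x|$ replaced by the Cartier index at $x$ of any $\bQ$-Cartier Weil divisor.
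\end{corollary}

Theorem \ref{thm:miyaoka} comes from a local inequality. The \emph{Nash multiplicity} $\eN(x,X)$ of an isolated $\bQ$-Gorenstein singularity is the multiplicity of the ideal that compares K\"ahler $n$-forms with the canonical sheaf (Definition \ref{def:nash}).

\begin{theorem}\label{thm:local}
For every $n\ge 2$ there is a constant $c_n>0$ such that every isolated, non-smooth klt singularity $x\in X$ of dimension $n$ satisfies
\[
\eN(x,X)^{n-1}\cdot\nvol(x,X)\ge c_n\cdot\lct(X;\fm_x)^n .
\]
\end{theorem}

\begin{corollary}\label{cor:milnor}
Let $x\in X$ be an isolated, non-smooth canonical hypersurface singularity of dimension $n\ge2$. Let $\mu$ be its Milnor number, and $\mu'$ that of a general hyperplane section through $x$. Then $\nvol(x,X)\ge c_n'(\mu+\mu')^{1-n}$, where $c_n'>0$ depends only on $n$.
\end{corollary}

\subsection{Weil indices of K-semistable Fano varieties}

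The \emph{Weil index} $q(V)$ of a klt Fano variety $V$ is the largest $q$ such that $-K_V\sim_{\bQ}qL$ for an integral Weil divisor $L$. It is asked in \cite[\S8.2]{HLQ23} whether the Weil indices of K-semistable log Fano pairs are bounded, once the dimension and a finite set of coefficients are fixed. The answer is no, even without boundary.

\begin{theorem}\label{thm:weil}
For all integers $n\ge 2$ and $\ell\ge1$, there is a K-semistable Fano variety $V$ of dimension $n$ with $q(V)\ge n(2n\ell+1)$.
\end{theorem}

For $n=2$, the cones over our examples belong to a family whose K-stability was determined by Collins and Sz\'ekelyhidi \cite{CS19}. That case can therefore also be deduced from their work. We give a direct argument for all $n$.

\medskip
\noindent\textbf{Sketch of proofs.}
Let $v$ be a valuation with $A_X(v)=1$ and small volume. Restrict it to $\bA^n$ by a general projection. The volume does not increase, and the log discrepancy becomes the Mather log discrepancy of $v$. This use of projections is due to de Fernex and Musta\c{t}\u{a} \cite{dFM15}. We then apply Li's properness estimate on $\bA^n$, where its constant depends only on $n$. It shows that the Nash ideal vanishes along $v$ to a higher order than the volume of $v$ alone would force, and this gives Theorem \ref{thm:local}. For $\epsilon$-lc singularities, $\lct(X;\fm_x)$ is bounded below by a recent theorem of OpenAI \cite{OAI26}. The sum of the Nash multiplicities is bounded using the Gauss map, as in the classical Pl\"ucker formulas (cf.\ \cite{Pie78}).

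For Theorem \ref{thm:weil} we use the cones $x_1\cdots x_n=f(z,w)$. Uniqueness of the minimizer reduces the computation of their local volumes to an inequality in one real variable.

\section{Preliminaries}

We work over $\bC$ and follow the terminology of \cite{KM98}. A variety is \emph{$\epsilon$-lc} if it is normal and $\bQ$-Gorenstein, and all prime divisors over it have log discrepancy at least $\epsilon$.

\subsection{Local volumes}

Let $x\in X$ be a klt singularity of dimension $n$, and $v$ a real valuation centered at $x$ with finite log discrepancy $A_X(v)$. Put $\fa_\lambda(v)=\{f\in\cO_{X,x}\mid v(f)\ge\lambda\}$ and
\[
\vol(v)=\lim_{\lambda\to\infty}\frac{\dim_\bC\cO_{X,x}/\fa_\lambda(v)}{\lambda^n/n!},
\qquad
\nvol(v)=A_X(v)^n\,\vol(v).
\]
The local volume $\nvol(x,X)$ is the infimum of $\nvol(v)$. If $\fa$ is $\fm_x$-primary, then $\fa^m\subset\fa_{mv(\fa)}(v)$ for all $m$. Hence its Hilbert--Samuel multiplicity satisfies
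\begin{equation}\label{eq:mult}
\e(\fa)\ge v(\fa)^n\,\vol(v).
\end{equation}

We use the following known results.

\begin{theorem}\label{thm:known}
Let $x\in X$ be a klt singularity of dimension $n\ge 2$.
\begin{enumerate}
\item \textup{(\cite{Blu18,XZ21})} The function $\nvol$ has a minimizer, which is unique up to scaling.
\item \textup{(\cite{LX20})} The local volume is the infimum of $\nvol$ over divisorial valuations. If $\ord_S$ is a minimizer, then $S$ is a Koll\'ar component, and $S$ with its different is a K-semistable log Fano pair.
\item \textup{(\cite{LiuX19,XZ24})} There is $\gamma=\gamma(n)\in(0,1)$ such that $\nvol(x,X)<(1-\gamma)^nn^n$ whenever $x$ is a singular point.
\item \textup{(\cite[Corollary 1.4]{XZ21})} The local fundamental group of the smooth locus of $X$ at $x$ has order at most $n^n/\nvol(x,X)$.
\end{enumerate}
\end{theorem}

In (3), the inequality $\nvol(x,X)<n^n$ is proved in \cite{LiuX19}. The gap exists because local volumes in dimension $n$ accumulate only at $0$ \cite{XZ24}.

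\begin{theorem}[\cite{dFEM04,Li18}]\label{thm:smooth}
There is $\kappa=\kappa(n)>0$ such that every valuation $u$ centered at $0\in\bA^n$ with finite log discrepancy satisfies
\[
A_{\bA^n}(u)^n\,\vol(u)\ge n^n
\qquad\text{and}\qquad
A_{\bA^n}(u)^{n-1}\,\vol(u)\ge\frac{\kappa}{u(\fm_0)}.
\]
\end{theorem}

The second inequality is Li's properness estimate for the germ $0\in\bA^n$; see also \cite[Lemma 2.14]{HLQ23}.

\subsection{The threshold of the maximal ideal}

\begin{theorem}[\cite{OAI26}]\label{thm:cartier}
There is $\tau=\tau(n,\epsilon)>0$ such that $\lct(X;\fm_x)\ge\tau$ for every closed point $x$ of an $\epsilon$-lc variety $X$ of dimension $n$.
\end{theorem}

Indeed, the main theorem of \cite{OAI26}, applied to the identity of $X$, gives an effective Cartier divisor $D$ through $x$ such that $(X,\tau D)$ is lc near $x$.

\begin{remark}\label{rem:index}
If $X$ is klt and $rK_X$ is Cartier, then a bound $\tau(n,r)$ already follows from \cite[Theorem 1.8]{Bir19}. Apply that theorem to the plt blow-up of a Koll\'ar component over $x$, and push forward. This gives an lc pair $(X,B)$ near $x$ with $x\in\mathrm{Supp}\,B$ and $N(K_X+B)\sim0$, where $N=N(n)$. The divisor $rNB$ is Cartier, so $\lct(X;\fm_x)\ge 1/(rN)$. Thus the preprint \cite{OAI26} is not needed for Corollary \ref{cor:milnor}, nor for Theorem \ref{thm:miyaoka} if $C$ may depend on the index of $K_X$.
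\end{remark}

\subsection{Nash ideals}

\begin{definition}[cf.\ \cite{EM09}]\label{def:nash}
Let $X$ be a normal variety of dimension $n$ with $rK_X$ Cartier. The \emph{Nash ideal} $\fn_r\subset\cO_X$ is defined by
\[
\mathrm{im}\big((\Omega_X^n)^{\otimes r}\to\cO_X(rK_X)\big)=\fn_r\otimes\cO_X(rK_X),
\]
where $\Omega^n_X=\bigwedge^n\Omega_X$. It is the unit ideal on the smooth locus. For $x\in\Iso(X)$ we set
\[
\eN(x,X)=r^{-n}\,\e(\fn_r\cO_{X,x}),
\]
with the convention that the unit ideal has multiplicity $0$. Since $\fn_{rs}=\fn_r^s$, this number does not depend on $r$.
\end{definition}

For a divisorial valuation $v$, the \emph{Mather log discrepancy} \cite{dFEI08} is
\[
\widehat A_X(v)=A_X(v)+\tfrac1r\,v(\fn_r).
\]

\section{Nash multiplicities and local volumes}

In this section we prove Theorem \ref{thm:local}.

\begin{lemma}[cf.\ \cite{dFM15}]\label{lem:proj}
Let $x\in X$ be a klt singularity of dimension $n$, and $v$ a divisorial valuation centered at $x$. Then there is a divisorial valuation $u$ centered at $0\in\bA^n$ such that
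\[
A_{\bA^n}(u)=\widehat A_X(v),\qquad u(\fm_0)=v(\fm_x),\qquad \vol(u)\le\vol(v).
\]
\end{lemma}

\begin{proof}
We may assume that $X$ is closed in $\bA^N$, that $x$ is the origin, and that $\omega$ generates $\cO_X(rK_X)$. Let $y_1,\dots,y_N$ be the coordinates. Fix a nonzero rational $n$-form $\theta$ on $X$. For each subset $I\subset\{1,\dots,N\}$ of size $n$, write $dy_I=g_I\theta$. The forms $dy_I$ generate $\Omega^n_X$, so
\[
v(\fn_r)=r\min_Iv(g_I)+v(\theta^{\otimes r}/\omega).
\]

Let $\ell_1,\dots,\ell_n$ be general linear forms. Then $d\ell_1\wedge\dots\wedge d\ell_n=\sum_Ip_I\,dy_I$, where the $p_I$ are the Pl\"ucker coordinates. The vectors $(p_I)$ with $v(\sum p_Ig_I)>\min_Iv(g_I)$ form a proper linear subspace, and the Grassmannian does not lie in a hyperplane. Therefore
\[
(d\ell_1\wedge\dots\wedge d\ell_n)^{\otimes r}=J\omega
\qquad\text{with}\qquad v(J)=v(\fn_r).
\]
In particular $J\neq0$, so $\pi=(\ell_1,\dots,\ell_n)\colon X\to\bA^n$ is dominant and generically finite. Let $u$ be the restriction of $v$ to $\bC(\bA^n)$. It is divisorial and centered at $0$.

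We have $\pi^*K_{\bA^n}=K_X-\frac1r\mathrm{div}(J)$. The ramification formula (see the proof of \cite[Proposition 5.20]{KM98}) gives $A_{\bA^n}(u)=A_X(v)+\frac1rv(J)=\widehat A_X(v)$. Since the $\ell_i$ are general, $v(\ell_i)=v(\fm_x)$, and so $u(\fm_0)=v(\fm_x)$. Finally, $\cO_{\bA^n,0}/\fa_\lambda(u)$ injects into $\cO_{X,x}/\fa_\lambda(v)$ for every $\lambda$, so $\vol(u)\le\vol(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\gamma$ and $\kappa$ be as in Theorems \ref{thm:known} and \ref{thm:smooth}. Let $v$ be a divisorial valuation centered at $x$ with $\nvol(v)<(1-\gamma)^nn^n$. By Theorem \ref{thm:known}(2) and (3), such valuations exist, and the infimum of their normalized volumes is $\nvol(x,X)$. Scale $v$ so that $A_X(v)=1$, and write
\[
\nu=\vol(v)=\nvol(v),\qquad a=\widehat A_X(v)=1+\tfrac1rv(\fn_r).
\]
We have $v(\fm_x)\le1/\lct(X;\fm_x)$. So Lemma \ref{lem:proj} and Theorem \ref{thm:smooth} give
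\begin{equation}\label{eq:two}
a^n\nu\ge n^n,\qquad a^{n-1}\nu\ge\kappa\cdot\lct(X;\fm_x).
\end{equation}
The first inequality implies $a>1/(1-\gamma)$, that is, $a-1>\gamma a$. In particular $v(\fn_r)>0$. Since the singularity is isolated, $\fn_r\cO_{X,x}$ is $\fm_x$-primary, and \eqref{eq:mult} yields
\[
\eN(x,X)\ge(a-1)^n\nu\ge\gamma^na^n\nu .
\]
Using the second inequality in \eqref{eq:two}, we obtain
\[
\eN(x,X)^{n-1}\,\nu\ \ge\ \gamma^{n(n-1)}\big(a^{n-1}\nu\big)^n\ \ge\ \gamma^{n(n-1)}\kappa^n\,\lct(X;\fm_x)^n .
\]
Taking the infimum over $v$ proves the theorem with $c_n=\gamma^{n(n-1)}\kappa^n$.
\end{proof}

\section{A Pl\"ucker type bound}

\begin{proposition}\label{prop:plucker}
Let $X$ be a klt projective variety of dimension $n\ge2$, and $H$ a very ample divisor. Then $K_X+2nH$ is nef, and
\[
\sum_{x\in\Iso(X)}\eN(x,X)\le(K_X+2nH)^n .
\]
\end{proposition}

\begin{proof}
Put $D=K_X+2nH$. By the cone theorem \cite[Theorem 3.7]{KM98}, every $K_X$-negative extremal ray is spanned by a curve $\Gamma$ with $-K_X\cdot\Gamma\le2n$. Hence $D$ is nef.

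Embed $X$ in $\bP^N$ by $H$. The sheaf $\Omega^n_{\bP^N}(n+1)$ is globally generated. Since $2n\ge n+1$, so is $\Omega_X^n(2nH)$. Choose $r$ with $rK_X$ Cartier. Then $\fn_r\otimes\cO_X(rD)$ is a quotient of $\Omega_X^n(2nH)^{\otimes r}$, so it is globally generated as well.

Let $\rho\colon Y\to X$ be the normalized blow-up of $\fn_r$, and write $\fn_r\cO_Y=\cO_Y(-F)$. The divisors $P=r\rho^*D$ and $M=P-F$ are nef, and $F$ is effective. Therefore
\[
P^n\ \ge\ P^n-M^n\ =\ \sum_{j=0}^{n-1}F\cdot P^j\cdot M^{n-1-j}\ \ge\ F\cdot M^{n-1}.
\]
For $x\in\Iso(X)$, let $F_x$ be the part of $F$ lying over $x$. It is disjoint from the rest of $F$, and $P$ is numerically trivial on it. Thus
\[
F_x\cdot M^{n-1}=F_x\cdot(-F_x)^{n-1}=\e(\fn_r\cO_{X,x}).
\]
The other components of $F$ have non-negative intersection with $M^{n-1}$. Dividing by $r^n$ finishes the proof.
\end{proof}

\section{Proofs of main results}

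\subsection{The Miyaoka type inequality}

\begin{proof}[Proof of Theorem \ref{thm:miyaoka}]
The divisor $2L-K_X$ is ample. By Koll\'ar's effective base point free theorem \cite[Theorem 1.1]{Kol93}, there is $m=m(n)\ge2$ such that $B=mL$ is base point free. By Kawamata--Viehweg vanishing, $H^i(X,(n+1-i)B)=0$ for $1\le i\le n$. So $(n+1)B$ is $0$-regular with respect to $B$, and $H=(n+2)B$ is very ample by \cite[Example 1.8.22]{Laz04}.

Both $K_X+2nH$ and $L-K_X$ are nef, so
\[
(K_X+2nH)^n\le(L+2nH)^n=\big(1+2n(n+2)m\big)^nL^n .
\]
By Theorems \ref{thm:local} and \ref{thm:cartier}, every $x\in\Iso(X)$ satisfies
\[
\nvol(x,X)^{-\frac1{n-1}}\le(c_n\tau^n)^{-\frac1{n-1}}\,\eN(x,X).
\]
Now sum over $x$ and apply Proposition \ref{prop:plucker}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pi1}]
The first statement follows from Theorems \ref{thm:miyaoka} and \ref{thm:known}(4). A Weil divisor of Cartier index $k$ at $x$ defines a connected cyclic cover of the link of degree $k$. Hence $k\le|G_x|$.
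\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:milnor}]
For a hypersurface, $\fn_1$ is the restriction to $X$ of the Jacobian ideal of the equation. Its multiplicity is $\mu+\mu'$ by Teissier \cite{Tei73}. Apply Theorem \ref{thm:local} and Remark \ref{rem:index}.
\end{proof}

\subsection{Unboundedness of Weil indices}

Fix $n\ge2$ and $\ell\ge1$. Put
\[
\alpha=n\ell,\qquad\beta=\alpha+1,\qquad s=\alpha+\beta,\qquad d=\alpha\beta+\alpha+\beta .
\]
Give $z$ and $w$ the weights $\wt(z)=\alpha$ and $\wt(w)=\beta$. The polynomial $f=zw(z^\beta+w^\alpha)$ is reduced and homogeneous of weight $d$. Consider the hypersurface of dimension $n+1$
\[
X=\{x_1\cdots x_n=f(z,w)\}\subset\bA^{n+2},
\]
with origin $o$. Let $\bG_m$ act with weight $d$ on each $x_i$, and with weights $n\alpha$ and $n\beta$ on $z$ and $w$. Let $v_0$ be the divisorial valuation given by this grading, and let $V=\mathrm{Proj}\,\bC[X]$. The canonical sheaf of $X$ is generated by
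\[
\omega=dz\wedge dw\wedge\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_{n-1}}{x_{n-1}} .
\]

\begin{lemma}\label{lem:cone}
The variety $X$ is klt. The exceptional divisor of the weighted blow-up defined by $v_0$ is $V$, and its different is zero. Moreover, $-K_V\sim ns\,L$ for a Weil divisor $L$ on $V$.
\end{lemma}

\begin{proof}
The only critical point of $f$ is the origin. So $X$ is smooth outside $X\cap\{z=w=0\}$, which has codimension $2$ in $X$. Hence $X$ is normal. The pair $(\bA^n,\{x_1\cdots x_n=0\})$ is lc. Applying inversion of adjunction twice, and then adjunction to $X$, we see that $(X,\mathrm{div}(zw))$ is lc near $\{z=w=0\}$. Every valuation centered in this locus is positive on $zw$, so $X$ is klt.

We have $d\equiv1 \pmod\alpha$ and $d\equiv-1\pmod\beta$, and $n$ divides $\alpha$. Thus $d$ is prime to $n\alpha$ and to $n\beta$. So $\bG_m$ acts freely outside the loci $\{z=w=0\}$ and $\{x_1=\dots=x_n=0\}$, which have codimension $2$ and $n$ in $X$. It follows that $X\setminus\{o\}\to V$ is a $\bG_m$-torsor over a smooth open set whose complement has codimension at least $2$. Over this set, the weighted blow-up is the total space of a line bundle $L^{-1}$, with the exceptional divisor as its zero section. Hence the different is zero. The form $\omega$ has weight $ns$, so $-K_V\sim ns\,L$.
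\end{proof}

\begin{proposition}\label{prop:min}
The valuation $v_0$ minimizes the normalized volume at $o\in X$.
\end{proposition}

\begin{proof}
Let $v$ be a minimizer. An automorphism of $X$ fixing $o$ preserves log discrepancies and volumes. By Theorem \ref{thm:known}(1), it therefore fixes $v$. We apply this to the given $\bG_m$, to the permutations of the $x_i$, and to the torus $T=\{(t_i)\in\bG_m^n\mid\prod t_i=1\}$ which rescales the $x_i$. Let $u$ be the restriction of $v$ to $\bC[z,w]$.

\medskip
\noindent\emph{Step 1. The valuation $u$.}
Since $u$ is $\bG_m$-invariant, its value on a polynomial is the least value on the homogeneous parts. Up to scalars, the irreducible homogeneous polynomials are $z$, $w$, and $z^\beta+\lambda w^\alpha$ with $\lambda\neq0$. Scale $v$ so that $\min\{u(z^\beta),u(w^\alpha)\}=\alpha\beta$. At most one member of the pencil spanned by $z^\beta$ and $w^\alpha$ has value greater than $\alpha\beta$. Hence there are an irreducible homogeneous polynomial $h$ and a number $t\ge0$ such that
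\[
u(p)=\wt(p)+t\cdot\ord_h(p)\qquad\text{for all homogeneous }p\neq 0.
\]
Let $b=\wt(h)$, so that $b\ge\alpha$. On the $(\alpha,\beta)$-weighted blow-up of $\bA^2$, the exceptional curve and the strict transform of $\{h=0\}$ form a toroidal pair. The valuation $u$ is the monomial combination of the orders along these two curves, with coefficients $1$ and $t$. The ring $\bC[z,w]/(h)$ has dimension $\frac{b}{\alpha\beta}\lambda+O(1)$ in weights less than $\lambda$, and $u(h)=b+t$. Filtering by powers of $h$, and using that $f$ is reduced, we get
\begin{equation}\label{eq:u}
A_{\bA^2}(u)=s+t,\qquad\vol(u)=\frac{b}{\alpha\beta(b+t)},\qquad u(f)\le d+t .
\end{equation}

\medskip
\noindent\emph{Step 2. The valuation $v$ in terms of $u$.}
The decomposition of $\bC[X]$ into $T$-weight spaces is
\[
\bC[X]=\bigoplus_m x^m\,\bC[z,w],
\]
where $m$ runs over the vectors in $\bZ^n_{\ge0}$ with at least one zero entry. By symmetry, $v(x_i)=c$ for all $i$, where $c=u(f)/n$. By $T$-invariance,
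\[
v\Big(\sum_mx^mp_m\Big)=\min_m\big(c|m|+u(p_m)\big).
\]
So $v$ is the monomial extension of $u$ in the variables $x_1,\dots,x_{n-1}$. The log discrepancy of a quasi-monomial valuation is the order of $\omega$ as a logarithmic form. The formula for $\omega$ therefore gives $A_X(v)=A_{\bA^2}(u)$.

The number of vectors $m$ with $|m|=j$ is asymptotic to $nj^{n-2}/(n-2)!$. Hence
\[
\dim\cO_{X,o}/\fa_\lambda(v)\ \sim\ \int_0^{\lambda/c}\frac{nj^{n-2}}{(n-2)!}\cdot\frac{\vol(u)(\lambda-cj)^2}{2}\,dj
\ =\ \frac{n\,\vol(u)}{c^{n-1}}\cdot\frac{\lambda^{n+1}}{(n+1)!},
\]
and so
\begin{equation}\label{eq:v}
\nvol(v)=n^n\,\frac{A_{\bA^2}(u)^{n+1}\,\vol(u)}{u(f)^{n-1}} .
\end{equation}
The same formulas hold for $\frac1nv_0$, with $t=0$ and $u(f)=d$.

\medskip
\noindent\emph{Step 3. Comparison with $v_0$.}
By \eqref{eq:u} and \eqref{eq:v},
\[
\frac{\nvol(v)}{\nvol(v_0)}\ \ge\ \frac{(1+t/s)^{n+1}}{(1+t/\alpha)(1+t/d)^{n-1}} .
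\]
Regard the denominator as a product of $n+1$ factors, one of them equal to $1$. By the AM--GM inequality, the right hand side is at least $1$ provided that
\[
\frac s\alpha+(n-1)\frac sd\le n+1 .
\]
Here $s=2\alpha+1$, $d=\alpha^2+3\alpha+1$ and $\alpha\ge2$, so $s/\alpha\le\frac52$ and $s/d\le\frac12$. Since $\frac52+\frac{n-1}2\le n+1$ for $n\ge2$, we conclude that $\nvol(v)\ge\nvol(v_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weil}]
By Proposition \ref{prop:min}, Theorem \ref{thm:known}(2) and Lemma \ref{lem:cone}, the variety $V$ is a K-semistable Fano variety of dimension $n$, and $q(V)\ge ns=n(2n\ell+1)$.
\end{proof}

\section{Discussions}

\subsection{Optimality}

The first example shows that the exponent in Theorem \ref{thm:miyaoka} cannot be increased. By Proposition \ref{prop:plucker}, it also shows that the exponent $n-1$ in Theorem \ref{thm:local} cannot be decreased.

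\begin{example}\label{ex:sharp}
Fix a point $p\in\bP^n$. Let $F$ be a general form of degree $n+2$ with multiplicity $n$ at $p$, and let $G$ be a general form of degree $n+2$. By Bertini's theorem, $\{F=0\}$ is smooth away from $p$, and its projectivized tangent cone at $p$ is smooth. Also $\{G=0\}$ is smooth, misses $p$, and meets $\{F=0\}$ transversally. For $k=n\ell$ with $\ell\ge2$, put
\[
X_k=\{\xi^kF+\eta^kG=0\}\subset\bP^n\times\bP^1_{[\xi:\eta]} .
\]
Its only singular point is $x=(p,[1:0])$. Near $x$ it is given by $g(y)+\eta^k=0$, where $g=F/G$. The pair $(\bA^n,\{g=0\})$ is lc near $p$, as one sees by blowing up $p$. By inversion of adjunction, $(X_k,\{\eta=0\})$ is lc near $x$. So $X_k$ is klt, and being Gorenstein, it is canonical.

The divisor $K_{X_k}=\cO(1,k-2)$ is ample, and
\[
K_{X_k}^n=k+n(n+2)(k-2),
\]
which is linear in $\ell$. Give each $y_i$ weight $\ell$, and give $\eta$ weight $1$. The initial form of $g+\eta^k$ is irreducible of weight $n\ell$. So these weights define a valuation on $X_k$ with log discrepancy $1$ and volume $n\ell^{1-n}$. Hence $\nvol(x,X_k)\le n\ell^{1-n}$.
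\end{example}

The second example shows that the threshold cannot be dropped from Theorem \ref{thm:local}, whatever the exponent.

\begin{example}
Let $m_0,m_1$ be the standard basis of $\bZ^2$, and define $m_{i+1}=3m_i-m_{i-1}$ for $1\le i\le k$. Let $x\in X$ be the toric surface singularity whose cone of monomials $\sigma$ is spanned by $m_0$ and $m_{k+1}$. It is a cyclic quotient singularity of order $\det(m_0,m_{k+1})\ge2^k$. So $\nvol(x,X)\le4\cdot2^{-k}$.

Let $a\in\bQ^2$ have pairing $1$ with both primitive inward normals of $\sigma$, and put $p_i=m_i+m_{i+1}$ for $0\le i\le k$. The forms $d\chi^{m_i}\wedge d\chi^{m_{i+1}}$ show that $\fn_r$ contains the monomials $\chi^{r(p_i-a)}$. The points $p_0-a$ and $p_k-a$ lie on the two boundary rays of $\sigma$. Thus $\eN(x,X)$ is at most twice the area of the polygon $a,p_0,\dots,p_k$, which lies inside the polygon $0,p_0,\dots,p_k$. Therefore
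\[
\eN(x,X)\le\sum_{i=1}^k\det(p_{i-1},p_i)=5k .
\]
\end{example}

\subsection{Further questions}

Applying Theorem \ref{thm:local} and Proposition \ref{prop:plucker} to general linear sections gives similar bounds for the transversal singularity along each component of the singular locus. The argument does not see special points of these components.

\begin{question}
Does Theorem \ref{thm:miyaoka} remain true if the sum runs over all points at which $x\mapsto\nvol(x,X)$ has a strict local minimum?
\end{question}

For K3 surfaces the left hand side of Theorem \ref{thm:miyaoka} is bounded independently of $L$. We do not know whether this persists in higher dimensions.

\begin{question}
Are the local volumes of $n$-dimensional klt projective varieties with $K_X\equiv0$ bounded below in terms of $n$ alone?
\end{question}

\end{document}
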